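# Age-optimal sampling over lossy channels with memory and unreliable feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pan, Bedewy, Sun and Shroff found the optimal stop-and-wait sampler for a channel with random two-way delay and packet losses. They assume mutually independent i.i.d. delays and losses, perfect acknowledgments, bounded feedback delays, bounded waits, a contraction condition on the age penalty, and regenerative policies. We prove an optimality theorem with none of these assumptions. With reliable feedback, we give an optimal index policy for stationary ergodic channels and arbitrary non-decreasing penalties. With arbitrarily unreliable feedback on a memoryless channel, we show that a threshold on the conditional expected penalty is optimal for linear and exponential penalties.

## 1. Previous results and what is new

For channels **without losses**, optimal sampling is known for Markov delays with bounded waits [2], for i.i.d. delays with general non-decreasing penalties [3], and for i.i.d. two-way delays [4]. Markov two-way delays with non-monotone penalties are treated in [5].

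For channels **with losses** and random two-way delay, the strongest result I know is Theorems 1 and 2 of [1]. After an ACK, the sampler waits until the expected penalty at the next delivery reaches a threshold. After a NACK, it never waits. Later work learns this threshold online in the same i.i.d. model [6].

When the sampler does not know the receiver's age, Banerjee and Ulukus [7] obtain a 4-approximation using thresholds on the conditional mean age. Their model is different: it is slotted, with delayed feedback and two resource constraints. For zero delay, the extreme cases of perfect feedback and no feedback are solved in [8] for an energy-harvesting source.

This paper proves the following.

1. **Any stationary ergodic channel and any feedback (Theorem 1).** A stationary policy is optimal among all causal policies. We give a condition that certifies optimality.
2. **Reliable feedback (Theorem 2).** An explicit index policy is optimal. Losses and the two delays may depend on each other and across time. The i.i.d. case recovers the solution of [1] without its Assumption 1, its independence assumptions, or its restriction to regenerative policies.
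3. **Waiting after a NACK (Corollary 3 and Example 1).** The no-wait rule of [1] survives bursty two-state losses, but fails for general channels with memory. In an example, it gives cost at least 1/5 while the optimum is 0.
4. **Unreliable feedback (Theorem 4).** For memoryless channels with linear or exponential penalties, a one-dimensional filter and one threshold are exactly optimal.

As in [1], the protocol is stop-and-wait and the channel is indexed by transmissions. Early sampling and preemption are not considered.

The proofs use Dinkelbach's transformation, as in [1, 3]. The index is of Gittins type [9]; such indices were used for lossless age problems in [10]. The reduction of a monotone control problem to stopping problems in Section 4 follows an idea from singular control [11, 12].

## 2. Model and results

### The model

Transmission $n\in\mathbb Z$ has forward delay $Y_n\ge0$, round duration $R_n\ge Y_n$, and success indicator $I_n\in\{0,1\}$. A round ends when feedback arrives or a timer expires. The $\sigma$-field $\mathcal G_n$ is the sampler's information at the end of round $n-1$, and $R_{n-1}$ is $\mathcal G_n$-measurable.

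These sequences and the filtration $(\mathcal G_n)$ are stationary under one invertible ergodic shift. We assume $0<ER_0<\infty$ and $q=P(I_0=1)>0$. Feedback is **reliable** if $I_{n-1}$ is $\mathcal G_n$-measurable.

A **causal policy** chooses waits $Z_n\in[0,\infty]$, $n\ge1$, using $\mathcal G_n$ and an independent random seed. The sampling times are
$$S_1=Z_1,\qquad S_{n+1}=S_n+R_n+Z_{n+1}.$$
The age $\Delta(s)$ starts at $0$ and grows at unit rate. If $I_n=1$, it drops to $Y_n$ at time $S_n+Y_n$. We call the part of the age path between consecutive deliveries a **tooth**.

Let $N(T)$ count the samples taken by time $T$. Let $p:[0,\infty)\to\mathbb R$ be non-decreasing. Adding a constant, we take $p\ge0$, and we write $\bar p=\sup p$. For $f\in(0,\infty]$, the problem of [1] is
$$J^*=\inf\ \limsup_{T\to\infty}\frac1T E\int_0^Tp(\Delta(s))\,ds
\quad\text{subject to}\quad \limsup_{T\to\infty}\frac{EN(T)}T\le f .$$
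Here the infimum is over all causal policies.

A **stationary policy** is a bounded, nonnegative, adapted, stationary sequence $Z=(Z_n)_{n\in\mathbb Z}$, applied from $n=1$. It may use the whole observed past. Put
$$\ell(n)=\max\{k<n:I_k=1\},\qquad r(n)=\min\{k\ge n:I_k=1\}.$$
The **epoch** of $n$ is $\{\ell(n)+1,\dots,r(n)\}$. In steady state, the age at sample $n$ and the peak age of its epoch are
$$a_n(Z)=\sum_{k=\ell(n)+1}^{n}(R_{k-1}+Z_k),\qquad A_n(Z)=a_{r(n)}(Z)+Y_{r(n)} .$$
The mean time and mean penalty per sample are
$$t(Z)=E[R_0+Z_0],\qquad c(Z)=E\Big[I_0\int_{Y_{\ell(0)}}^{A_0(Z)}p\Big].$$
By the ergodic theorem, the time-average penalty and the sampling rate of $Z$ converge almost surely to $c(Z)/t(Z)$ and $1/t(Z)$.

We make three standing assumptions.

- **(A1)** The zero-wait policy has $c(0)<\infty$, and its two time averages also converge in $L^1$.
- **(A2)** Some stationary policy has $c<\infty$ and $t>1/f$.
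- **(A3)** $J^*<\bar p$. Otherwise never sampling is optimal.

Section 6 shows that the hypotheses of [1] imply all three. It also shows that (A1) reduces to $c(0)<\infty$ for i.i.d. channels, for finite-state Markov channels, and whenever $R_n$ is bounded away from zero.

### The general theorem

Call $\beta\ge0$ a **level** if $p(B)\ge\beta$ for some finite $B$. Define
$$\lambda(\beta)=\sup_{Z\text{ stationary}}\{\beta t(Z)-c(Z)\},$$
and call a maximizer **$\beta$-optimal**.

**Theorem 1.**

(a) Suppose that $Z$ is $\beta$-optimal and
$$t(Z)\ge 1/f,\qquad \beta t(Z)\ge c(Z),\qquad\text{with equality in at least one.}\tag{C}$$
Then $Z$ is optimal among all causal policies, and $J^*=c(Z)/t(Z)$.

(b) Such a pair $(\beta,Z)$ exists.

(c) A stationary policy $Z$ is $\beta$-optimal if
$$E[p(A_n(Z))\mid\mathcal G_n]\ge\beta,\qquad\text{with equality on }\{Z_n>0\}.\tag{B}$$
If $p$ is bounded and continuous, (B) is also necessary.

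### Reliable feedback

Let
$$D_n=\sum_{k=n}^{r(n)-1}R_k+Y_{r(n)}$$
be the time from sample $n$ to the next delivery if there is no further waiting. For rational $a\ge0$, define the index
$$\gamma_n(a)=\operatorname*{ess\,sup}_{\tau>n}\frac{E[p(a+D_n)\mathbf 1\{r(n)<\tau\}\mid\mathcal G_n]}{P(r(n)<\tau\mid\mathcal G_n)} .$$
Here $\tau\le\infty$ ranges over $(\mathcal G_k)$-stopping times, and $0/0=0$. The index is non-decreasing in $a$ and is at least $p(a)$. With infima over rational $a\ge0$, set
$$b_n^-(\beta)=\inf\{a:\gamma_n(a)\ge\beta\},\qquad b_n^+(\beta)=\inf\{a:\gamma_n(a)>\beta\}.$$
The **threshold policy** $(b_n)$ takes sample $n$ as soon as round $n-1$ has ended and the age is at least $b_n$. We use its stationary version, which is well defined because the age at the end of a successful round $k$ is $R_k$.

**Theorem 2.** Suppose feedback is reliable, and let $\beta$ be a level. Every bounded, adapted, stationary sequence $b_n\in[b_n^-(\beta),b_n^+(\beta)]$ gives a $\beta$-optimal threshold policy.

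Moreover, there are a level $\beta$ and a constant $\delta\ge0$ for which
$$b_n=\min\{b_n^-(\beta)+\delta,\ b_n^+(\beta)\}\tag{1}$$
satisfies (C) and is therefore optimal. If $f=\infty$, one can take $\beta=J^*$ and $\delta=0$.

Write $g_n(a)=E[p(a+D_n)\mid\mathcal G_n]$, using a regular conditional law of $D_n$.

**Corollary 3.** Suppose feedback is reliable and a loss is never good news, in the sense that
$$g_{n+1}(a+R_n)\ge g_n(a)\quad\text{for all }a\ge0,\text{ on }\{I_n=0\}.\tag{2}$$
Then $\gamma_n=g_n$, and the optimal policy (1) never waits after a NACK. When $\mathcal G_n$ is generated by the past rounds, (2) holds in each of these cases:

1. The triples $(Y_n,R_n,I_n)$ are i.i.d., with any joint law.
2. The pairs $(Y_n,R_n)$ are i.i.d., and $(I_n)$ is an independent Markov chain in which a loss is at least as likely after a loss as after a success.

In case 1, $b^-$ and $b^+$ are constants. Under the assumptions of [1], they are the thresholds of its Theorems 1 and 2. Formula (1) replaces the randomization used there by a deterministic intermediate threshold.

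### Unreliable feedback

Suppose now that $(Y_n,R_n,I_n,O_n)$ are i.i.d., where the observation $O_n$ determines $R_n$ and $\mathcal G_n=\sigma(O_k:k<n)$. The joint law is arbitrary, so lost ACKs, corrupted ACKs and absent feedback are all included. Let
$$p(x)=\frac{e^{\eta x}-1}{\eta}\quad(\eta\ne0),\qquad p(x)=x\quad(\eta=0).$$
Up to scale, $\eta<0$ gives the Ornstein–Uhlenbeck estimation error without side observations. Put
$$\pi_n=P(I_n=0\mid O_n),\qquad u_n(x)=p^{-1}(\pi_n\,p(x)).$$

**Theorem 4.** In this setting, for each $b\ge0$ the recursion
$$m_{n+1}=\max\{b,\ R_n+u_n(m_n)\},\qquad Z^b_{n+1}=\big(b-R_n-u_n(m_n)\big)^+\tag{3}$$
has a finite, adapted, stationary solution with $p(m_n)=E[p(a_n(Z^b))\mid\mathcal G_n]$. For some $b$, the policy $Z^b$ is optimal among all causal policies.

Thus it is optimal to sample as soon as the round has ended and the conditional expected current penalty reaches $p(b)$.

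## 3. Proof of Theorem 1

### 3.1 The stationary problem and part (c)

Let $(h_n)$ be stationary, and either nonnegative or integrable. Then
$$Eh_0=E\Big[I_0\sum_{k=\ell(0)+1}^{0}h_k\Big]=E\Big[I_0\sum_{k=1}^{r(1)}h_k\Big].\tag{4}$$
To see this, split $Eh_0$ according to the value of $r(0)$, or of $\ell(0)$, and shift that value to $0$. In particular,
$$c(Z)-\beta t(Z)=E\Big[I_0\int_{Y_{\ell(0)}}^{A_0(Z)}(p-\beta)\Big].\tag{5}$$
For all $x,y\ge0$ we have $\int_x^yp\ge p(x)(y-x)$. With (4), this gives
$$c(Z')\ge c(Z)+E[p(A_0(Z))(Z'_0-Z_0)]\tag{6}$$
whenever the negative part of the last integrand is integrable.

**Maximizers exist.** Let $p(B)\ge\beta$. Replacing $Z_n$ by $\min(Z_n,B)$ lowers some peaks, and each lowered peak remains at least $B$. Hence (5) does not increase. If $p(B)>\beta$, the same argument shows that every $\beta$-optimal policy is bounded by $B$.

The set $K_B=\{Z_0\in L^2(\mathcal G_0):0\le Z_0\le B\}$ is weakly compact, and $t$ is weakly continuous on it. The functional $c$ is convex. It is lower semicontinuous in norm, by Fatou's lemma along almost surely convergent subsequences. It is therefore weakly lower semicontinuous, and $\lambda(\beta)$ is attained in $K_B$.

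**Proof of (c).** Under (B), $E[p(A_0(Z))Z_0]=\beta EZ_0<\infty$. Then (6) gives $c(Z')\ge c(Z)+\beta E[Z'_0-Z_0]$ for every stationary $Z'$. So $Z$ is $\beta$-optimal.

Conversely, let $p$ be bounded and continuous, and let $Z$ be $\beta$-optimal. Differentiate (5) along $Z+\varepsilon(Z'-Z)$ at $\varepsilon=0^+$. Dominated convergence and (4) give
$$E[(p(A_0(Z))-\beta)(Z'_0-Z_0)]\ge0.$$
Taking $Z'_0=Z_0+\mathbf 1_F$ with $F\in\mathcal G_0$ gives the inequality in (B). Taking $Z'=0$ then gives the equality. ∎

### 3.2 A lower bound for all causal policies

**Lemma 5.** For every level $\beta$, we have $J^*\ge\beta-f\lambda(\beta)^+$, where $\infty\cdot0=0$.

*Proof.* Fix a causal policy $Z'$. Put $\kappa=2/ER_0$ and $\hat N=\min\{N(T),\lfloor\kappa T\rfloor\}$. It suffices to prove
$$\liminf_{T\to\infty}\frac1T E\Big[\int_0^Tp(\Delta(s))\,ds+\lambda(\beta)\hat N\Big]\ge\beta.\tag{7}$$

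*Step 1: $p$ bounded and continuous.* Choose $B$ with $p(B)\ge\beta$ and a $\beta$-optimal $Z\in K_B$. Write $\varphi=p-\beta$, $A_n=A_n(Z)$, $\lambda=\lambda(\beta)$ and $W_n=\min(Z'_n,B)$. Define
$$\Xi_T=\frac1T\Big[\int_0^T\varphi(\Delta(s))\,ds+\lambda\hat N-\sum_{n=1}^{\hat N}\varphi(A_n)(W_n-Z_n)\Big].$$
These variables are uniformly bounded. We claim that $\liminf\Xi_T\ge0$ almost surely.

If some wait is infinite, then $\hat N$ stays bounded and eventually $\varphi(\Delta(s))\ge0$, so the claim holds.

Otherwise, let $j=j(T)\to\infty$ be the index of the last sample delivered by time $T$. Then $j\le N(T)\le r(j+1)$. By the ergodic theorem, $r(n+1)/n\to1$ and $\limsup N(T)/T\le1/ER_0$. Hence $\hat N=N(T)$ for large $T$, and $\hat N-j=o(T)$.

Since $\int_x^y\varphi\ge-\beta B$ whenever $x\le y$, the first and last partial teeth together contribute at least $-2\beta B$ to the integral. In a complete tooth, replacing $Z'$ by $W$ does not increase the integral of $\varphi$. By the tangent inequality, the complete tooth ending with delivery $k$ therefore contributes at least
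$$\int_{Y_{\ell(k)}}^{A_k}\varphi+\sum_{n=\ell(k)+1}^{k}\varphi(A_n)(W_n-Z_n).$$
By (5) and the ergodic theorem, the first terms sum to $-\lambda j+o(T)$. The summands $\varphi(A_n)(W_n-Z_n)$ are bounded, so the $o(T)$ omitted indices contribute $o(T)$. This proves the claim, and Fatou's lemma gives $\liminf E\Xi_T\ge0$.

For $n\le\kappa T$, the event $\{n\le\hat N\}$ equals $\{S_n\le T\}$. This event and $W_n-Z_n$ are determined by $\mathcal G_n$ and the seed. By part (c), $\mu_n=E[\varphi(A_n)\mid\mathcal G_n]$ satisfies $\mu_n\ge0$ and $\mu_nZ_n=0$. Thus
$$E\sum_{n=1}^{\hat N}\varphi(A_n)(W_n-Z_n)=E\sum_{n=1}^{\hat N}\mu_nW_n\ge0,$$
and (7) follows.

*Step 2: general $p$.* Extend $p$ by zero to negative arguments, and set
$$p_k(x)=k\int_{x-1/k}^x\min(p(y),k)\,dy.$$
These functions are bounded, continuous and non-decreasing. They satisfy $p_k\le p$ and increase to $p$ almost everywhere. For $k\ge\max(1,\beta)$ we have $p_k(B+1)\ge\beta$.

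Let $c_k$ and $\lambda_k$ correspond to $p_k$. Then $c_k\uparrow c$, and $\lambda_k(\beta)$ decreases to a limit $\lambda_\infty\ge\lambda(\beta)$. The sets
$$\{Z\in K_{B+1}:\beta t(Z)-c_k(Z)\ge\lambda_\infty\}$$
are nonempty, nested and weakly compact. A common point satisfies $\beta t-c\ge\lambda_\infty$, so $\lambda_\infty=\lambda(\beta)$.

Apply Step 1 to $p_k$ and let $k\to\infty$, using $\hat N/T\le\kappa$. This proves (7). ∎

### 3.3 Attainment and part (a)

**Lemma 6.** Under a $\beta$-optimal policy $Z$, the time-average penalty and the sampling rate converge in mean to $c(Z)/t(Z)$ and $1/t(Z)$.

*Proof.* Let $h_n=p(A_n(Z)-)Z_n$. For $F\in\mathcal G_0$, let $Z^\varepsilon$ be the stationary policy with $Z_0^\varepsilon=(1-\varepsilon\mathbf 1_F)Z_0$. By (6) and optimality,
$$\varepsilon E[p(A_0(Z^\varepsilon))Z_0\mathbf 1_F]\le c(Z)-c(Z^\varepsilon)\le\varepsilon\beta E[Z_0\mathbf 1_F].$$
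Divide by $\varepsilon$ and let $\varepsilon\downarrow0$. Fatou's lemma shows that $\bar h_n=E[h_n\mid\mathcal G_n]\le\beta Z_n$. In particular, $\bar h_n$ is bounded.

Let $\Delta^0$ and $\nu=\nu(T)$ be the age and the sample count under zero wait. Deleting all waits from the path of $Z$ on $[0,T]$ leaves an initial part of the zero-wait path. Restoring a total wait $V$ to a tooth whose peak is at most $A$ adds at most $Vp(A-)$ to its penalty. Every wait begun by time $T$ has index at most $\nu$. Therefore
$$N(T)\le\nu,\qquad \int_0^Tp(\Delta(s))\,ds\le\int_0^Tp(\Delta^0(s))\,ds+\sum_{n=1}^{\nu}h_n.\tag{8}$$

Almost surely, $T^{-1}\sum_{n\le\nu}h_n\to Eh_0/ER_0$. Since $\{n\le\nu\}\in\mathcal G_n$, its mean equals $T^{-1}E\sum_{n\le\nu}\bar h_n$. This mean has the same limit, because $\bar h_n$ is bounded and stationary and $\nu/T$ converges in $L^1$.

By Scheffé's lemma and (A1), both upper bounds in (8), divided by $T$, converge in $L^1$. The averages under $Z$ converge almost surely and are dominated by these bounds. Hence they converge in mean. ∎

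**Proof of (a).** By Lemma 6, $Z$ is feasible and has cost $c/t$. If $\beta t=c$, then $\lambda(\beta)=0$, and Lemma 5 gives $J^*\ge\beta=c/t$. If $t=1/f$, it gives $J^*\ge\beta-f(\beta t-c)=c/t$. ∎

### 3.4 Proof of part (b)

For any level $\beta_1$, the function $\lambda$ on $[0,\beta_1]$ is a maximum of affine functions whose slopes lie in $[ER_0,ER_0+B]$, where $p(B)\ge\beta_1$. So $\lambda$ is continuous and strictly increasing.

We have $\lambda(0)\le0$. By (A3) there is a level $\beta>J^*$, and Lemma 5 forces $\lambda(\beta)>0$. Hence $\lambda$ has a root $\beta_0$. If some $\beta_0$-optimal policy has $t\ge1/f$, we are done. Assume that none does, so that $f<\infty$.

Adding two optimality inequalities shows that
$$Z\ \beta\text{-optimal},\quad Z'\ \beta'\text{-optimal},\quad\beta<\beta'\quad\Longrightarrow\quad t(Z)\le t(Z').\tag{9}$$

We next find a level $\beta_1$ with a $\beta_1$-optimal policy satisfying $t>1/f$. There are three cases.

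- **$\bar p=\infty$.** Let $Z^\circ$ be the policy in (A2). A $\beta$-optimal $Z$ has $t(Z)\ge t(Z^\circ)-c(Z^\circ)/\beta$, which exceeds $1/f$ for large $\beta$.
- **$\bar p$ is attained.** Take $\beta_1=\bar p$. By (5), adding any positive constant to a $\bar p$-optimal policy preserves its optimality.
- **$\bar p$ is finite and not attained.** For a $\beta$-optimal $Z$, optimality and (6) give
$$\beta\le c(Z+1)-c(Z)\le Ep(A_0(Z+1)).$$
The variables $A_0(Z+1)$ with $t(Z)\le1/f$ form a tight family, because the epoch is finite and each $EZ_k\le1/f$. On this family the right side is bounded away from $\bar p$. So any $\beta_1$ close enough to $\bar p$ works.

By (9), $\beta_1>\beta_0$. Let $\beta$ be the supremum of the levels in $[\beta_0,\beta_1]$ that have a maximizer with $t\le1/f$.

All maximizers at levels below $\beta_1$ lie in one set $K_B$. By continuity of $\lambda$ and weak lower semicontinuity of $c$, a weak limit of such maximizers at levels tending to $\beta$ is $\beta$-optimal. Hence there is a $\beta$-optimal policy with $t\le1/f$. There is also one with $t\ge1/f$: take a limit from the right if $\beta<\beta_1$, and use the policy found above if $\beta=\beta_1$.

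A convex combination of these two policies is $\beta$-optimal and has $t=1/f$. Since $\lambda(\beta)\ge0$, it satisfies (C). ∎

## 4. Reliable feedback

### Proof of Theorem 2

**Reduction to stopping problems.** Work conditionally on $I_0=1$, an event in $\mathcal G_1$, and write $E^0$ for this expectation. Let $M=r(1)$. For $v\ge0$ and $k\ge1$, put
$$\Phi_v=p(A_1(0)+v)-\beta,\qquad x_k=v+R_0+\dots+R_{k-1}.$$
Then $\Phi_v\ge-\beta$, and $\Phi_v=p(x_k+D_k)-\beta$ on $\{k\le M\}$.

For a stationary policy $Z'$, define the stopping time
$$\tau_v=\min\{k\ge1:Z'_1+\dots+Z'_k>v\}.$$
The total wait in the epoch exceeds $v$ exactly when $\tau_v\le M$. By (4), (5) and Fubini's theorem,
$$c(Z')-\beta t(Z')=c(0)-\beta t(0)+q\int_0^\infty E^0[\Phi_v\mathbf 1\{\tau_v\le M\}]\,dv.\tag{10}$$
Fubini's theorem applies because the negative part contributes at most $\beta EZ'_0$.

Under the threshold policy, the cumulative wait up to sample $k\le M$ is $\max_{1\le j\le k}(b_j-a_j(0))^+$. So for this policy, $\{\tau_v\le M\}=\{\sigma\le M\}$, where
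$$\sigma=\min\{k\ge1:x_k<b_k\}.$$
For all but countably many $v$, we have $x_k\ne b_k$ for all $k$ almost surely. Fix such a $v$ and write $\Phi=\Phi_v$. By (10), it suffices to show that $\sigma$ minimizes $E^0[\Phi\mathbf 1\{\tau\le M\}]$ over stopping times $\tau\ge1$.

**Solving the stopping problem.** Define
$$U_k=\operatorname*{ess\,sup}_{\rho>k}E^0[\Phi\mathbf 1\{k\le M<\rho\}\mid\mathcal G_k]\in[-\beta,\infty],$$
where $\rho$ ranges over stopping times. On $\{M<k\}$ we have $U_k=0$. On $\{k\le M\}$ there are two cases.

- If $x_k<b_k$, choose a rational $a\in(x_k,b_k)$. Then $\gamma_k(a)\le\beta$, and monotonicity of $p$ gives $U_k\le0$.
- If $x_k>b_k$, choose a rational $a\in(b_k,x_k)$. Then $\gamma_k(a)\ge\beta$, so $U_k\ge-\varepsilon$ for every $\varepsilon>0$.

Thus $U_k\ge0$ on $\{k<\sigma\}$, and $U_k\le0$ on $\{k=\sigma\}$. The second fact gives, for every stopping time $\tau$,
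$$E^0[\Phi\mathbf 1\{\sigma\le M<\tau\}]\le0.\tag{11}$$
Taking $\tau=\infty$ shows that $\Phi\mathbf 1\{\sigma\le M\}$ is integrable.

We also claim that
$$E^0[\Phi\mathbf 1\{k\le M<\sigma\}\mid\mathcal G_k]\ge0\quad\text{on }\{k<\sigma\}.\tag{12}$$
Conditioning on $\mathcal G_{k+1}$ in the definition of $U_k$ gives
$$U_k\le E^0[\Phi\mathbf 1\{M=k\}+U_{k+1}^+\mid\mathcal G_k].$$
Iterating, and using the signs just found, we obtain on $\{k<\sigma\}$ and for $n>k$
$$0\le U_k\le E^0\big[\Phi\mathbf 1\{k\le M<\sigma\wedge n\}+U_n\mathbf 1\{\sigma>n\}\mid\mathcal G_k\big].$$
Where $E^0[\Phi^+\mathbf 1\{k\le M<\sigma\}\mid\mathcal G_k]=\infty$, (12) is immediate. Elsewhere $E^0[\Phi^+\mathbf 1\{k\le M\}\mid\mathcal G_k]$ is finite, by the integrability noted after (11). Since $U_n\le E^0[\Phi^+\mathbf 1\{M\ge n\}\mid\mathcal G_n]$ and $M<\infty$, conditional dominated convergence as $n\to\infty$ proves (12).

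Finally,
$$\mathbf 1\{\tau\le M\}-\mathbf 1\{\sigma\le M\}=\mathbf 1\{\tau\le M<\sigma\}-\mathbf 1\{\sigma\le M<\tau\}.$$
Multiply by $\Phi$ and take expectations. By (11), and by (12) applied on each event $\{\tau=k<\sigma\}$, the result is nonnegative. So the threshold policy is $\beta$-optimal.

**Meeting (C).** Take $(\beta,Z^*)$ from Theorem 1(b). Let $t_\delta$ be the value of $t$ for policy (1) at this level. By (4), a threshold policy has
$$t=ER_0+qE^0\max_{1\le j\le M}(b_j-a_j(0))^+.$$
This expression is continuous under bounded almost sure convergence of the thresholds. In particular, $t_\delta$ is continuous in $\delta$.

From the definitions, $b_n^-(\beta')\uparrow b_n^-(\beta)$ as $\beta'\uparrow\beta$. Hence (9) gives $t_0\le t(Z^*)$. For $\beta=0$ this holds because $b_n^-=0$.

If $\beta<\bar p$, then $b_n^-(\beta')\downarrow b_n^+(\beta)$ boundedly as $\beta'\downarrow\beta$. Hence (9) gives $t_\delta\ge t(Z^*)$ for large $\delta$. If $\beta=\bar p$, then $b_n^+=\infty$ and $t_\delta\to\infty$.

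So $t_\delta=t(Z^*)$ for some $\delta$. Both policies are $\beta$-optimal, so they also have the same $c$, and (C) holds. If $f=\infty$, then (C) says only that $\lambda(\beta)=0$. In that case $\delta=0$ works and $\beta=J^*$. ∎

### Proof of Corollary 3

On $\{r(n)\ge k\}$, iterating (2) gives
$$E[p(a+D_n)\mid\mathcal G_k]=g_k(a+R_n+\dots+R_{k-1})\ge g_n(a).$$
Where $g_n(a)<\infty$, it follows that
$$E\big[(p(a+D_n)-g_n(a))\mathbf 1\{r(n)\ge\tau\}\mid\mathcal G_n\big]\ge0.$$
Without the indicator, this conditional expectation is zero. So every ratio defining $\gamma_n(a)$ is at most $g_n(a)$. The choice $\tau=\infty$ attains $g_n(a)$, whether finite or not. Thus $\gamma_n=g_n$.

After a loss, (2) now gives $b^\pm_{n+1}\le b^\pm_n+R_n$, and hence $b_{n+1}\le b_n+R_n$ for the thresholds (1). The age when the NACK arrives is at least $b_n+R_n$, so there is no wait.

In case 1, $g_n$ is one fixed non-decreasing function, so (2) holds. In case 2, $g_n$ depends only on $I_{n-1}$. It is larger when $I_{n-1}=0$, because the number of further losses is then stochastically larger. So (2) holds again. ∎

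### Example 1: waiting after a NACK can be essential

Let transmissions come in pairs, with a uniformly random phase. The first of each pair is lost and the second is delivered. Both transmissions of pair $i$ have $Y=R=H_i$, where the $H_i$ are i.i.d. uniform on $\{0,1\}$. The sampler observes the past rounds. Take $p(x)=\mathbf 1\{x>3\}$ and $f=4/5$.

If the total wait in epoch $i$ is $V_i$, its peak is $H_{i-1}+2H_i+V_i$. The NACK reveals $H_i$. Waiting $3-H_{i-1}-2H_i$ after it makes every peak equal to $3$ and gives $t=5/4$. Thus $J^*=0$.

Now take any feasible stationary policy that never waits after a NACK. Then $H_i$ is independent of $(V_i,H_{i-1})$, and feasibility forces $EV_i\ge3/2$. Counting only epochs with $H_i=1$, its cost is at least
$$\frac{\tfrac12E[V_i+H_{i-1}-1]}{EV_i+1}=\frac{EV_i-\tfrac12}{2(EV_i+1)}\ge\frac15 .$$

## 5. Unreliable feedback

### Proof of Theorem 4

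We use two elementary facts. First,
$$p(x+y)=p(y)+e^{\eta y}p(x).\tag{13}$$
Second, $u_n$ is non-decreasing and 1-Lipschitz, since
$$u_n'(x)=\frac{\pi_ne^{\eta x}}{1-\pi_n+\pi_ne^{\eta x}}\in[0,1].$$

**Step 0: moments.** The tooth ending with delivery $k$ has length at least $Y_k$, so $E[I_0\int_0^{Y_0}p]\le c(0)$. With (4), this gives
$$E\Big[I_0\int_0^{A_0(0)}p\Big]=E\Big[I_0\int_0^{A_1(0)}p\Big]\le2c(0).$$
Both $a_0(0)\le A_0(0)$ and $D_1\le A_1(0)$ are independent of $I_0$. For our penalties, $p(x)$ is at most a constant times $1+\int_0^xp$. Hence $Ep(a_0(0))$ and $Ep(D_0)$ are finite.

**Step 1: the filter.** For a stationary policy $Z$, put $Q_n=R_n+Z_{n+1}$. Then $a_{n+1}=Q_n+(1-I_n)a_n$. Given $\mathcal G_n$, the indicators $I_k$ with $k<n$ are independent, with loss probabilities $\pi_k$. Iterating (13) therefore gives
$$E[p(a_n)\mid\mathcal G_n]=\sum_{j\ge1}p(Q_{n-j})\prod_{i=1}^{j-1}\pi_{n-i}e^{\eta Q_{n-i}}.\tag{14}$$

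Let $m_n^0=p^{-1}(E[p(a_n(0))\mid\mathcal G_n])$. It is finite by Step 0 if $\eta\ge0$, and because $p(a_n(0))<\bar p$ if $\eta<0$. By (13) and (14), it solves (3) with $b=0$. The Lipschitz property gives
$$\max\{b,R_n+u_n(m_n^0+b)\}\le m^0_{n+1}+b.$$

Following Loynes' construction [13], start (3) from $0$ at time $-k$. The resulting values increase with $k$ and are bounded by $m_n^0+b$. Their limit is a finite, adapted, stationary solution $(m_n)$.

For $Z=Z^b$ we have $m_{n+1}=Q_n+u_n(m_n)$, so
$$p(m_{n+1})=p(Q_n)+\pi_ne^{\eta Q_n}p(m_n).$$
Thus $p(m_n)$ is the sum of the first $k$ terms of (14) and the remainder
$$p(m_{n-k})\prod_{i=1}^k\pi_{n-i}e^{\eta Q_{n-i}}.$$
In particular, the series converges and its terms tend to zero. By ergodicity, there is $\varepsilon>0$ such that $Q_{n-k-1}\ge\varepsilon$ and $m_{n-k}\le1/\varepsilon$ for infinitely many $k$. Along these $k$, the remainder is at most a constant times the next term of the series, so it tends to zero. Hence $p(m_n)=E[p(a_n)\mid\mathcal G_n]$.

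**Step 2: condition (B).** Run (3) from $m_0=x$. Let
$$L_b(x)=D_0+\sum_{k=1}^{r(0)}Z_k$$
be the resulting time from sample $0$ to the next delivery, and put $\Gamma_b(x)=Ep(x+L_b(x))$. Rounds $n,n+1,\dots$ are independent of $(a_n,\mathcal G_n)$. So (13) and Step 1 give
$$E[p(A_n(Z^b))\mid\mathcal G_n]=\Gamma_b(m_n).$$

We claim that $\Gamma_b$ is non-decreasing. Run (3) on the same channel from $x\le x'$, and put $d_k=m'_k-m_k\ge0$. Then
$$Z_{k+1}-Z'_{k+1}=u_k(m'_k)-u_k(m_k)-d_{k+1}\le d_k-d_{k+1}.$$
Summing gives $L_b(x)-L_b(x')\le x'-x$, which proves the claim.

We always have $m_n\ge b$, with equality when $Z_n^b>0$. So $Z^b$ satisfies (B) at $\beta(b):=\Gamma_b(b)$, provided this number is finite.

**Step 3: $\beta(b)<\bar p$.** For $\eta<0$ this holds because $L_b(b)<\infty$. For $\eta=0$, use $L_b(b)\le D_0+b\,r(0)$.

Let $\eta>0$ and $m_0=b$. Let $k\le r(0)$ be the last index with $m_k=b$. There is no wait after sample $k$ and before the delivery, so $L_b(b)=\sum_{j=0}^{k-1}Q_j+D_k$. Summing over $k$ gives
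$$Ee^{\eta L_b(b)}\le Ee^{\eta D_0}\sum_{k\ge0}E\Big[\mathbf 1\{m_k=b\}\prod_{j=0}^{k-1}\pi_je^{\eta Q_j}\Big].$$
When $m_k=m_0$, we have $\sum_{j<k}Q_j=\sum_{j<k}(m_j-u_j(m_j))$. The product then equals $\prod_{j<k}u_j'(m_j)$.

Every factor $u_j'(m_j)$ is at most $1$. At a visit to $b$, the factor has conditional mean $\omega=Eu_0'(b)$ given the past, and $\omega<1$ because $P(\pi_0<1)>0$. The $i$-th return to $b$ therefore contributes at most $\omega^i$ to the sum. Hence
$$Ee^{\eta L_b(b)}\le \frac{Ee^{\eta D_0}}{1-\omega}<\infty.$$

**Step 4: every level is covered.** With $m_0=b$, put $y_k=m_k-b$ and $w_k=R_k+u_k(b+y_k)-b$. Then $y_{k+1}=w_k^+$ and $Z_{k+1}=(-w_k)^+$.

Since $u_k$ is non-decreasing and 1-Lipschitz, induction shows that $y_k$ and $w_k$ are continuous and non-increasing in $b$. So $L_b(b)$ is continuous and non-decreasing in $b$. By Step 3 and dominated convergence, $\beta(b)$ is continuous.

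Also $\beta(b)\ge p(b)\to\bar p$, so $\beta(b)$ takes every value in $[\beta(0),\bar p)$. At levels below $\beta(0)$, the policy $Z^0=0$ satisfies (B). By Theorem 1(c), every level therefore has a maximizer of the form $Z^b$.

Take $(\beta,Z^*)$ from Theorem 1(b) and a $\beta$-optimal $Z^b$. The function $x\mapsto\int_0^xp$ is strictly convex, so by (5) any two $\beta$-optimal policies have the same peaks almost surely. They then have the same $c$ and $t$. Hence $Z^b$ satisfies (C) and is optimal. ∎

### Example 2: the exact cost of imperfect feedback

Let $p(x)=x$, let $Y_n=y$ and $R_n=R$ be constants, and suppose $1-\pi_n\ge fqR$ almost surely. Then
$$J^*=y+\frac{1-E\pi_0^2}{2fq^2},$$
and this value is attained by $S_{n+1}-S_n=(1-\pi_n)/(fq)$.

To prove this, take $b=1/(fq)$. Then $m_n\equiv b$ solves (3), and $t=bq=1/f$. The recursion $a_{n+1}=(1-I_n)a_n+b(1-\pi_n)$ gives
$$Ea_0=b,\qquad qEa_0^2=b^2(1-E\pi_0^2).$$
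Substituting into $c=qE[(a_0+y)^2-y^2]/2$ shows that $c/t$ is the stated value. Finally,
$$\beta(b)=b+y+\frac{b\,E[\pi_0(1-\pi_0)]}q=y+\frac{b(1-E\pi_0^2)}q\ge \frac ct,$$
so (C) holds.

For instance, suppose only ACKs are sent and each is lost independently with probability $\varepsilon$. Then $E\pi_0^2=(1-q)^2/(1-q+q\varepsilon)$, and the formula applies whenever $fR\le\varepsilon/(1-q+q\varepsilon)$.

## 6. The standing assumptions

Call the channel **finite-state Markov** if there is an irreducible finite chain $(C_n)$, not necessarily observed, with the following property: the law of $(Y_n,R_n,I_n,C_{n+1})$, given $C_n$ and all earlier channel variables, depends only on $C_n$. An i.i.d. channel is the one-state case.

**Lemma 7.** Suppose $c(0)<\infty$. Then (A1) holds if $R_n\ge r_0>0$ for a constant $r_0$, or if the channel is finite-state Markov.

*Proof.* In the first case, $\nu(T)\le T/r_0+1$. The penalty up to time $T$ is at most a sum of that many terms of a stationary integrable sequence, namely the steady-state penalty per round. The $L^1$ ergodic theorem gives uniform integrability.

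In the second case, $\nu(T)/T$ converges in $L^1$ by the elementary renewal theorem for Markov renewal processes. Let $F_n=I_n\int_{Y_n}^{A_{n+1}(0)}p$, which has mean $c(0)$. The penalty up to time $T$ is at most
$$\int_0^{D_1}p+\sum_{n=1}^{\nu}F_n.$$

The first term is integrable. Indeed, for each state $i$, some event $\{\ell(1)=-j,\ C_1=i\}$ has positive probability. On that event $\int_0^{D_1}p\le F_{-j}$, and given $C_1$, the variable $D_1$ is independent of the past.

The conditional mean of $F_n$ given $C_n$ and the past is a bounded function of $C_n$, and $\{n\le\nu\}$ is determined by that past. Hence $T^{-1}E\sum_{n\le\nu}F_n\to c(0)/ER_0$. This is the almost sure limit of the average penalty, so Fatou's and Scheffé's lemmas give convergence in $L^1$. ∎

**The condition $c(0)<\infty$ is necessary for $J^*<\infty$.** If $c(0)=\infty$, then $p$ is unbounded and every $\beta\ge0$ is a level. In the proof of Lemma 5,
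$$\lambda_k(\beta)\le\beta(ER_0+B+1)-c_k(0)\to-\infty.$$
Step 1 of that proof uses none of (A1)–(A3). It then gives $J^*\ge\beta$ for every $\beta$.

**The hypotheses of [1] imply (A1)–(A3).** The problem formulation of [1] assumes that the optimal value is below $\bar p$, which gives (A3). Hence $c(0)<\infty$, and Lemma 7 gives (A1).

That formulation also makes a moment assumption which implies $E\int_0^{b+D_0}p<\infty$ for every $b$. The policy with constant threshold $b$ has $t\ge qb$ and
$$c\le c(0)+qE\int_0^{b+D_0}p<\infty.$$
Taking $b$ large gives (A2). No part of Assumption 1 of [1] is used.
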